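# Counting resonances of super-exponentially decaying potentials: sharp bounds and a counterexample to Froese's conjecture

Claude

*Autonomous unpublished manuscript*

## 1 Introduction and Main Results

Let $P=-\Delta+V$ in $\mathbf R^n$, $n$ odd, where $V$ is real, bounded, and decays faster than any exponential. The scattering determinant $s(\lambda)$ of $P$ is then meromorphic in $\mathbf C$, and its poles in $\Im\lambda<0$ are the resonances. Denote by $N(r)$ the number of those with $|\lambda|<r$.

For compactly supported $V$, Zworski found the asymptotics of $N(r)$ when $n=1$ [Z1], proved $N(r)=O(r^n)$ [Z2], and obtained asymptotics for a class of radial potentials [Z3]. Stefanov [S] found the best constant in the upper bound. That bound is attained generically [CH], [DV], and it has analogues in hyperbolic space [Bo] and in even dimensions [Cu].

Much less is known without compact support. Assume that
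$$|V(x)|\le Ce^{-a|x|^p},\qquad a>0,\quad p>1,\tag{1}$$
and set $q=p/(p-1)$. Froese [F2] proved that
$$N(r)=O(r^{nq}),\tag{2}$$
see also Cuenin [C]. Sá Barreto and Zworski [SZ] showed that smooth nonzero potentials of this kind have infinitely many resonances. For $n\ge3$, we know of no example attaining (2), and of no asymptotic formula for a potential with non-compact support.

In dimension one, Froese [F1] conjectured that the Born approximation decides the matter. *If $V$ decays super-exponentially and the entire function $\hat V$ has completely regular growth, then the resonances should have the same asymptotic distribution as the zeros of*
$$F(\lambda)=1+\hat V(2\lambda)\hat V(-2\lambda)\tag{3}$$
*in $\Im\lambda<0$.* He verified this for compactly supported potentials and for a class containing the Gaussians.

We settle both questions. We show that (2) is optimal for every $n$ and $p$, we find the best constant in it, and we disprove the conjecture. The main tool is the idea of [S]: factor the scattering matrix through the free extension operators, compute their characteristic values in terms of Bessel functions, and insert them in Weyl's inequality and Jensen's formula. Here the decay of $V$ takes the place of its support.

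As in [S], upper bounds are stated for a regularized counting function,
$$M(r)=nq\int_0^r\frac{N(t)}t\,dt .$$
Let $\mathbf C_+=\{\Im z>0\}$. For $z\in\mathbf C_+$ and $\eta>0$, put
$$\rho(z)=\log\frac{1+\sqrt{1-z^2}}z-\sqrt{1-z^2},\qquad G(\eta,z)=-\eta\,\Re\rho(z/\eta),\qquad G(0,z)=\Im z,$$
where square roots have positive real part. Define
$$H_a(\eta,z)=\max_{\tau>0}\big(2G(\eta,\tau z)-a\tau^p\big).\tag{4}$$
Finally, let $d\omega_n=\frac2{(n-2)!}\eta^{n-2}d\eta$ on $(0,\infty)$ if $n\ge3$, and let $\omega_1=2\delta_0$.

We begin with the model case.

**Theorem 1** *Let $n\ge3$ be odd and $V=\gamma e^{-|x|^2}$, with $\gamma\ne0$ real. Then $N(r)=K_nr^{2n}+o(r^{2n})$, where*
$$K_n=\frac n{2^n\pi(n-2)!}\int_{\mathbf C_+}\frac{[\Im z-\Re\rho(z)]_+}{|z|^{n+2}}\,dx\,dy,\qquad z=x+iy.$$

The general bound depends only on $n$ and on the rate of decay.

**Theorem 2** *Let $n\ge1$ be odd, and let $V$ be real and satisfy (1). Then*
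$$M(r)\le a^{-n/(p-1)}A_{n,p}\,r^{nq}+o(r^{nq}),\qquad A_{n,p}=\frac{nq}{2\pi}\int_0^\pi\!\!\int[H_1(\eta,e^{i\theta})]_+\,d\omega_n(\eta)\,d\theta .$$

For instance, $A_{1,2}=1$. The Gaussian is not extremal, since $K_n<A_{n,2}$. Nevertheless, the constant in Theorem 2 cannot be lowered, and the exponent is attained by many potentials without any symmetry.

**Theorem 3** *Let $p>1$.*

*(a) Let $n\ge1$ be odd, $0\ne\psi\in C_0^\infty(0,1)$, $0\le\psi\le1$, and*
$$V(x)=e^{-|x|^p}\sum_{j\ge1}\psi\big(j(|x|^p-j^4)\big).$$
*Then $N(r)=A_{n,p}r^{nq}+o(r^{nq})$.*

*(b) Let $n\ge3$ be odd. Let $V$ be real and bounded, with $e^{|x|^p}V(x)\to\gamma\in\mathbf R\setminus\{0\}$ as $|x|\to\infty$. Then $r^{nq}/C\le N(r)\le Cr^{nq}$ for large $r$.*

Our last result concerns Froese's conjecture. Let $N_F(r)$ count the zeros of (3) with $\Im\lambda<0$, $|\lambda|<r$.

**Theorem 4** *Let $n=1$, let $m\ge3$ be odd, $\kappa\in\mathbf R$, and*
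$$V=w'+\kappa w^2,\qquad w(x)=e^{-x^2}\sin(x^m).$$
*Then $\hat V$ has completely regular growth, and the following hold.*

*(a) $N_F(r)=r^2/\pi+o(r^2)$ if $\kappa\ne0$, while $N_F(r)=O(r^{m/(m-1)})$ if $\kappa=0$.*

*(b) $r^2/C\le N(r)\le Cr^2$ for large $r$ if $\kappa\ne1$, while $N(r)=O(r^{m/(m-1)})$ if $\kappa=1$.*

Thus the conjecture fails for real, even, analytic Schwartz potentials, and it fails already at the level of the order of growth. It predicts too few resonances for $\kappa=0$ and too many for $\kappa=1$.

Two known facts motivate the example. A rapidly oscillating potential $w'$ acts like the effective potential $-w^2$, see [DVW], [D]. And $w'+w^2$ is the Miura transform [M] of $w$, which reduces $P$ to a first order system.

## 2 Background from potential scattering

In this section $V$ satisfies (1) and may be complex. Let $R_0(\lambda)$ and $R(\lambda)$ be the outgoing resolvents of $-\Delta$ and $P$. By Agmon's estimate [A] and a Neumann series, there is $r_0\ge1$ such that
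$$\|\langle x\rangle^{-1}R_0(\lambda)\langle x\rangle^{-1}\|+\|\langle x\rangle^{-1}R(\lambda)\langle x\rangle^{-1}\|\le C/|\lambda|,\qquad\Im\lambda\ge0,\ |\lambda|\ge r_0.\tag{5}$$
Here $C$ and $r_0$ depend only on $n$ and the constants in (1).

Let $[\mathbf E_\pm(\lambda)f](\omega)=\int e^{\pm i\lambda\omega\cdot x}f(x)\,dx$, $\omega\in S^{n-1}$. The scattering matrix is
$$S(\lambda)=I+c_n\lambda^{n-2}\mathbf E_-(\lambda)\big(V-VR(\lambda)V\big)\,{}^t\mathbf E_+(\lambda),\qquad c_n=\frac{(2\pi)^{1-n}}{2i},\tag{6}$$
and $s=\det S$. For real $\lambda$ with $|\lambda|\ge r_0$,
$$\|S(\lambda)-I\|\le C/|\lambda|,\qquad\|S(\lambda)-I\|_{\rm tr}\le C|\lambda|^{n-2}.\tag{7}$$
The first bound follows from (5) and the identity $R_0(-\lambda)-R_0(\lambda)=c_n\lambda^{n-2}\,{}^t\mathbf E_+\mathbf E_-$. The second holds because $\langle x\rangle^{-n}\,{}^t\mathbf E_\pm$ is bounded in the Hilbert–Schmidt norm.

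For real $V$, the function $s$ is meromorphic in $\mathbf C$, satisfies $s(\bar\lambda)\overline{s(\lambda)}=1$, and has finitely many poles in $\mathbf C_+$. So $N(r)$ also counts the zeros of $s$ in $\mathbf C_+$. Defining resonances through the continued resolvent changes $N(r)$ by $O(1)$. For these facts see [F1], [F2], [SZ].

Let $d_l$ be the dimension of the space of spherical harmonics of degree $l$, and set $\nu=l+n/2-1$. If $n\ge3$, then $d_l\sim2l^{n-2}/(n-2)!$. If $n=1$, only $l=0,1$ occur, with $d_l=1$. For a spherical harmonic $Y$ of degree $l$,
$$[{}^t\mathbf E_\pm(\lambda)Y](x)=(2\pi)^{n/2}(\pm i)^l(\lambda|x|)^{1-n/2}J_\nu(\lambda|x|)\,Y(x/|x|),\tag{8}$$
see [S, Lemma 3]. When $V$ is radial, $S$ acts on these harmonics by a scalar $s_l(\lambda)$, and $s=\prod s_l^{d_l}$. By (8), the term of (6) linear in $V$ contributes
$$B_l(\lambda)=-i\pi\int_0^\infty V(t)J_\nu(\lambda t)^2\,t\,dt$$
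to $s_l$.

## 3 Preliminary results

The following form of Jensen's formula is essentially due to Froese [F2]; compare [S, Lemmas 1 and 2].

**Lemma 1** *Let $V$ be real and satisfy (1). Then*
$$M(r)=\frac{nq}{2\pi}\int_0^\pi\log|s(re^{i\theta})|\,d\theta+O(r^n).$$
*Moreover, if $M(r)=Ar^{nq}+o(r^{nq})$, then the same is true of $N(r)$.*

*Proof:* By (7), $\operatorname{tr}\log S$ is a continuous branch of $\log s$ for large real $|\lambda|$. Hence
$$\arg s(\lambda)=O(1+|\lambda|^n),\qquad\lambda\in\mathbf R.\tag{9}$$
The argument principle in a half-disc, together with the Cauchy–Riemann equations, gives
$$N(t)=\frac t{2\pi}\frac d{dt}\int_0^\pi\log|s(te^{i\theta})|\,d\theta+O(t^n)$$
for $t\ge r_0$ outside a discrete set. The integral is continuous in $t$, so we may divide by $t$ and integrate.

For the second statement, note that $N$ is increasing. Therefore
$$N(r)\le\frac{M((1+\epsilon)r)-M(r)}{nq\log(1+\epsilon)}\le N((1+\epsilon)r).$$
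Let $r\to\infty$ and then $\epsilon\to0$. $\square$

## 4 Weighted integrals of Bessel functions

Differentiating the definition of $G$, we find
$$\partial_\tau G(\eta,\tau z)=\Re\sqrt{\eta^2\tau^{-2}-z^2}>0,\qquad\partial_\eta G(\eta,z)=-\log\frac{|\eta+\sqrt{\eta^2-z^2}|}{|z|}\le0.\tag{10}$$
The function $\Re\sqrt{c-z^2}$ increases with $c\ge0$. Hence the expression maximized in (4) has negative second derivative in $\tau$, and its maximum is attained at a unique $\tau>0$. It follows that $H_a$ is continuous, strictly decreasing in $a$, and strictly increasing in $|z|$ along rays. Also,
$$H_a(\eta,z)\le H_a(0,z)=C_a(\Im z)^q,\qquad C_a>0.\tag{11}$$

From now on,
$$T=r^q.$$
We say that $l=l(r)$ *has limit $\eta$* if $\nu/T\to\eta$ as $r\to\infty$. Here it is understood that $\eta>0$ when $n\ge3$, and $\eta=0$ when $n=1$. Put $\eta_r=\nu/T$ in the first case and $\eta_r=0$ in the second.

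Debye's expansion [O, Chapter 10] states that
$$J_\nu(\nu z)=(2\pi\nu)^{-1/2}(1-z^2)^{-1/4}e^{-\nu\rho(z)}\big(1+O(1/\nu)\big),$$
locally uniformly in $\mathbf C_+$. So if $l$ has limit $\eta$, then, locally uniformly in $\mathbf C_+$,
$$\log|J_\nu(Tz)|=TG(\eta_r,z)+O(\log T),\qquad\frac{J_\nu(Tz')}{J_\nu(Tz)}\to1\quad\text{when }T|z'-z|\to0.\tag{12}$$
For $n=1$, (12) follows from the elementary formulas for $J_{\pm1/2}$.

Introduce
$$\mu_l(a,\lambda)=\int_0^\infty e^{-at^p}|J_\nu(\lambda t)|^2\,t\,dt.\tag{13}$$
If $\lambda=rz$ and $t=r^{q-1}\tau$, then $\lambda t=T\tau z$ and $t^p=T\tau^p$.

**Lemma 2** *(a) For $|\lambda|=r\ge1$ and all $l$, we have $\mu_l(a,\lambda)\le e^{CT-\nu}$.*

*(b) Let $l$ have limit $\eta$, and let $K\subset\mathbf C_+$ be compact. Then $T^{-1}\log\mu_l(a,rz)\to H_a(\eta,z)$ uniformly on $K$. Moreover, there are $0<\tau_-<\tau_+$ and $\delta>0$ such that, for $z\in K$ and large $r$, the maximum in (4) is attained in $(\tau_-,\tau_+)$, and the part of (13) with $\tau\notin[\tau_-,\tau_+]$ is at most $e^{T(H_a(\eta,z)-\delta)}$.*

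*Proof:* For $\nu>0$ we have $|J_\nu(z)|\le|z/2|^\nu e^{|z|}/\Gamma(\nu+1)$, and $y^\nu\le e^y\Gamma(\nu+1)$ for $y>0$. Hence
$$|J_\nu(z)|\le L^{-\nu}e^{(1+L/2)|z|}\qquad\text{for every }L>0.$$
Taking $L=2$ gives (a). It also shows that the part with $\tau>\tau_+$ is at most $e^{-DT}$, for any prescribed $D$, once $\tau_+$ is large. Taking $L=1/\tau_-$ gives the same bound for the part with $\tau<\tau_-$, when $\eta>0$ and $\tau_-$ is small.

For $n=1$, use $|zJ_{\pm1/2}(z)^2|\le e^{2|z|}$ instead. The part with $\tau<\tau_-$ is then at most $e^{C\tau_-T+O(\log T)}$, which suffices because $H_a(0,z)>0$.

On $[\tau_-,\tau_+]$ we apply (12). $\square$

## 5 Estimates of the scattering matrix, proof of Theorem 2

**Proposition 1** *Let $V$, possibly complex, satisfy (1). Then for $\Im\lambda\ge0$, $|\lambda|\ge r_0$,*
$$\log|s(\lambda)|\le\sum_ld_l\log\big(1+C\mu_l(a,\lambda)\big).\tag{14}$$
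*If $V$ is radial, then for every $0<b<2a$, uniformly in $l$,*
$$|s_l(\lambda)-1|\le C\mu_l(a,\lambda),\qquad|s_l(\lambda)-1-B_l(\lambda)|\le C_b\,\mu_l(b,\lambda).\tag{15}$$

*Proof:* Let $g_a=e^{-a|x|^p/2}$. By (5),
$$V-VRV=g_aXg_a,\qquad VRV=g_bX_bg_b,$$
with $X$ and $X_b$ bounded uniformly in $\lambda$.

By (8), $g_a\,{}^t\mathbf E_\pm$ maps an orthonormal basis of spherical harmonics to an orthogonal family. The squares of its characteristic values are therefore $(2\pi)^n|\lambda|^{2-n}\mu_l(a,\lambda)$, with multiplicities $d_l$.

The inequalities of Weyl and Horn [GK, Chapter II] give
$$|\det(I+AXB)|\le\prod_j\big(1+\|X\|\sigma_j(A)\sigma_j(B)\big),$$
where $\sigma_j$ denotes characteristic values. Applied to (6), this is (14). Taking diagonal matrix elements in (6) gives (15). $\square$

**Remark.** By (15), the Born term can be trusted whenever it exceeds the bound for potentials with twice the decay rate $a$. The case $\kappa=0$ in section 9 shows that the factor 2 cannot be increased.

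*Proof of Theorem 2:* A dilation reduces the problem to $a=1$. Set $f_l(\theta)=T^{-1}\log(1+C\mu_l(1,re^{i\theta}))$. For $n\ge3$, (14) gives
$$T^{-n}\int_0^\pi\log|s(re^{i\theta})|\,d\theta\le\int_0^\pi\!\!\int_0^\infty T^{2-n}d_{\lfloor\eta T\rfloor}\,f_{\lfloor\eta T\rfloor}(\theta)\,d\eta\,d\theta.\tag{16}$$
By Lemma 2(a), the integrand is at most $C(1+\eta)^{n-2}e^{-\eta}$. By Lemma 2(b), $f_{\lfloor\eta T\rfloor}(\theta)\to[H_1(\eta,e^{i\theta})]_+$. Dominated convergence and Lemma 1 finish the proof. For $n=1$, the integral in $\eta$ is replaced by the two terms $l=0,1$. $\square$

## 6 From growth of the determinant to resonances

We need two criteria. The first gives asymptotics in the radial case.

**Proposition 2** *Let $V$ be real and radial, and satisfy (1). Let $u(\eta,z)\ge0$ be continuous. Assume that, whenever $l$ has limit $\eta$,*
$$u_r(z):=T^{-1}\log|s_l(rz)|\to u(\eta,z)$$
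*in measure on compact subsets of $\mathbf C_+$. Then*
$$N(r)=\frac{nq}{2\pi}\,r^{nq}\int_0^\pi\!\!\int u(\eta,e^{i\theta})\,d\omega_n(\eta)\,d\theta+o(r^{nq}).$$

*Proof:* On any relatively compact open subset of $\mathbf C_+$, the $u_r$ are subharmonic and uniformly bounded above for large $r$. By the compactness theorem for subharmonic functions [H, Theorem 4.1.9], $u(\eta,\cdot)$ is subharmonic, $u_r\to u$ in $L^1_{\rm loc}$, and $\limsup u_r\le u$ everywhere. Lemma 1 and Fatou's lemma, with the majorant used in (16), give the required upper bound for $M(r)$.

For the lower bound, (11) and (15) show that $0\le u\le C(\Im z)^q$. Extended by zero, $u$ is thus subharmonic in $\mathbf C$. Its Riesz measure $\Delta u/2\pi$ does not charge $\mathbf R$, because testing against a cutoff to $|\Im z|<\epsilon$ gives $O(\epsilon^{q-1})$.

Jensen's formula for $u$ and the weak convergence of Riesz measures in $\mathbf C_+$ now yield
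$$\frac1{2\pi}\int_0^\pi u(\eta,e^{i\theta})\,d\theta=\frac1{2\pi}\int_{\mathbf C_+}\log_+\frac1{|z|}\,\Delta u\le\liminf_{r\to\infty}\frac1T\sum\log_+\frac r{|\lambda|}.$$
The sum is over the zeros of $s_l$ in $\mathbf C_+$ with $|\lambda|>r_0$. Each of them contributes $d_l$ zeros of $s$. Summing over $l$ and using Fatou's lemma, we get the lower bound for $M(r)$. Lemma 1 then passes from $M$ to $N$. $\square$

The second criterion needs no symmetry.

**Lemma 3** *Let $V$ be real and satisfy (1), and let $c>0$. Suppose that for every large $r$ there is $\sigma\in[r,2r]$ with $\log|s(i\sigma)|\ge cT^n$. Then $N(r)\ge r^{nq}/C$ for large $r$.*

*Proof:* Otherwise $N(3r)=o(T^n)$ along a sequence. Let $\Pi$ be the product of the factors $(\lambda-\lambda_k)/(\lambda-\bar\lambda_k)$ over the zeros of $s$ in $\mathbf C_+\cap\{|\lambda|<3r\}$, divided by the same product over its poles in $\mathbf C_+$. The function
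$$h_r(z)=T^{-n}\log|(s/\Pi)(rz)|$$
is harmonic in $|z|<3$ and odd in $\Im z$.

We claim that $h_r$ is bounded in $L^1$. By (14) and Lemma 2(a), $\log|s|\le CT^n$ in the upper half of $r_0\le|\lambda|\le3r$. By Lemma 1, its integrals over semicircles are at least $-Cr^n$. So $\log|s(rz)|$ has $L^1$ norm $O(T^n)$ in the disc. The $L^1$ norm of $\log|\Pi(rz)|$ is $O(N(3r)+1)$. This proves the claim, and a subsequence of $h_r$ converges locally uniformly to a harmonic function $h$.

By (9), the harmonic conjugate of $h_r$ oscillates by $o(1)$ on the real diameter. Thus $h$ has zero Cauchy data there, and $h\equiv0$. On the other hand, $|\Pi(i\sigma)|\le C$, so $h_r(i\sigma/r)\ge c-o(1)$. This is a contradiction. $\square$

## 7 Resonances of the Gaussian, proof of Theorem 1

Here $p=q=2$. We use Weber's integral [W, §13.31],
$$\int_0^\infty e^{-at^2}J_\nu(\lambda t)J_\nu(\lambda't)\,t\,dt=\frac1{2a}\exp\Big(-\frac{\lambda^2+\lambda'^2}{4a}\Big)I_\nu\Big(\frac{\lambda\lambda'}{2a}\Big),\qquad\Re a>0.\tag{17}$$
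Write $\lambda=rz$ and $\zeta=-z^2/2$, and let $l$ have limit $\eta$. Taking $\lambda'=\bar\lambda$ in (17), and using (12) and Lemma 2(b), we obtain
$$H_a(\eta,z)=\min_{y\in\mathbf R}\Big(\frac{\Re\zeta+|\zeta|\cosh y}a-\eta y\Big).\tag{18}$$

Proposition 1 applied to $V$ itself is too crude, so we first make a complex dilation, as in [AC]. Let $V^\delta=\gamma\delta^2e^{-\delta^2|x|^2}$. For $\delta>0$,
$$s_l(\lambda;V)=s_l(\delta\lambda;V^\delta),\qquad B_l(\lambda;V)=B_l(\delta\lambda;V^\delta).\tag{19}$$
By (5) and (6), the right sides are holomorphic in $\delta$ as long as $\Re\delta^2$ stays away from zero, $\delta$ is bounded, $\Im(\delta\lambda)>0$, and $r$ is large. They are continuous up to $\Im(\delta\lambda)=0$. So for large $r$, (19) extends along any fixed arc of the unit circle that starts at $1$ and satisfies $\Re\delta^2>0$, $\Im(\delta z)\ge0$.

Suppose first that $\Re\zeta<0$. Then $z$ makes an angle less than $\pi/4$ with the real axis, and we can choose $\delta$ with $\delta\lambda$ real. By (7), $s_l(rz)\to1$.

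Now let $\zeta=|\zeta|e^{i\phi}$ with $|\phi|<\pi/2$. Taking $\lambda'=\lambda$ in (17) gives
$$T^{-1}\log|B_l(rz)|\to E(\eta,z):=\Re\zeta+G(\eta,i\zeta).\tag{20}$$
Define $v=v_1+iv_2$ by $\zeta\sinh v=\eta$ and $\zeta\cosh v=\sqrt{\eta^2+\zeta^2}$. Then $G(\eta,i\zeta)=\Re(\zeta\cosh v)-\eta v_1$. With $\alpha=\cos\phi\cosh v_1$ and $\alpha'=\sin\phi\sinh v_1$, we have
$$\frac{\Re(\zeta\cosh v)}{|\zeta|}=\alpha\cos v_2-\alpha'\sin v_2>0,\qquad\frac{\Im(\zeta\sinh v)}{|\zeta|}=\alpha'\cos v_2+\alpha\sin v_2=0.$$
Adding the squares, we find
$$E(\eta,z)=\Re\zeta+|\zeta|\sqrt{\cosh^2v_1-\sin^2\phi}-\eta v_1.$$

Choose $|\beta|<\pi/2$ with $\sin\beta=\sin\phi/\cosh v_1$, and put $\delta=e^{i\beta/2}$, $a=\cos\beta$. Then $V^\delta$ satisfies (1) with this $a$, and $\arg(\delta z)=(\pi+\phi+\beta)/2\in(0,\pi)$. Taking $y=v_1$ in (18), we get
$$H_a(\eta,\delta z)\le\Re\zeta+|\zeta|\frac{\cosh v_1-\sin\phi\sin\beta}{\cos\beta}-\eta v_1=E(\eta,z).$$
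Hence $H_{3a/2}(\eta,\delta z)<E(\eta,z)$. By (15), (19), (20) and Lemma 2(b), it follows that $s_l-1=B_l(1+o(1))$.

The function $E(\eta,\cdot)$ is harmonic and not constant, so its zero set has measure zero. Proposition 2 therefore applies with $u=[E]_+$ for $\Re\zeta>0$ and $u=0$ elsewhere. This $u$ is continuous, because $E\le2\Re\zeta$ by (10).

It remains to compute the constant. For $z=e^{i\theta}$, put $Z=i\zeta/\eta\in\mathbf C_+$. Then
$$E=\eta\big(\Im Z-\Re\rho(Z)\big),\qquad\eta=\frac1{2|Z|},\qquad d\theta=\tfrac12\,d\arg Z.$$
This change of variables turns the constant in Proposition 2 into $K_n$. $\square$

**Remark.** We have $u\le[H_1]_+$, with strict inequality for $0<\theta<\pi/4$ and small $\eta$. Thus $K_n<A_{n,2}$. For $n=1$, the same proof recovers Froese's asymptotics for the Gaussian, $N(r)\sim2r^2/\pi$.

## 8 Proof of Theorem 3

*Proof of (a).* Let $l$ have limit $\eta$. Let $K\subset\mathbf C_+$ be a compact set whose image under $z\mapsto z^2$ is a rectangle with sides parallel to the axes. Take $\tau_\pm$ from Lemma 2(b), with $a=1$.

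The potential is supported in disjoint shells, the $j$-th of which begins at $\tau_j=(j^4/T)^{1/p}$. Consider the shells that meet $[\tau_-,\tau_+]$. There are $O(T^{1/4})$ of them. Their spacing in $\tau$ is comparable to $T^{-1/4}$, and their widths are $O(T^{-5/4})$. By (12), $J_\nu^2$ is asymptotically constant across each of them. So the contribution $b_j$ of the $j$-th shell to $B_l(rz)$ satisfies
$$\log|b_j|=T\Phi(\tau_j)+O(\log T),\qquad\Phi(\tau)=2G(\eta_r,\tau z)-\tau^p.$$

Put $D_j(z)=T(\Phi(\tau_{j+1})-\Phi(\tau_j))$. By (10),
$$\frac{\partial D_j}{\partial\Re(z^2)}=-T\int_{\tau_j}^{\tau_{j+1}}\Re\,(\eta_r^2\tau^{-2}-z^2)^{-1/2}\,d\tau\le-T^{3/4}/C\quad\text{on }K.$$
Each set $\{z\in K:|D_j(z)|<T^{1/4}\}$ therefore has measure $O(T^{-1/2})$, and their union has measure $O(T^{-1/4})$.

Take $z$ outside this union. Since $\Phi$ is concave, the numbers $T\Phi(\tau_j)$ first increase and then decrease, by at least $T^{1/4}$ at each step. So one $b_j$ dominates the sum of the others. The shells not meeting $[\tau_-,\tau_+]$ are negligible by Lemma 2(b). Thus $T^{-1}\log|B_l(rz)|\to H_1(\eta,z)$ in measure on $K$.

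Since $H_{3/2}<H_1$, (15) shows that the same holds with $s_l-1$ in place of $B_l$. The zero set of $H_1(\eta,\cdot)$ meets each ray from the origin at most once, so it has measure zero. Proposition 2 now applies with $u=[H_1]_+$. $\square$

*Proof of (b).* The upper bound follows from Theorem 2. For the lower bound we verify the hypothesis of Lemma 3. Let $\lambda=i\sigma$, $r\le\sigma\le2r$, and
$$\mu_l=\mu_l(1,i\sigma)=\int_0^\infty e^{-t^p}I_\nu(\sigma t)^2\,t\,dt.$$
Let $\Lambda$ act as $\mu_l^{1/2}$ on harmonics of degree $l$. By (8), $g_1\,{}^t\mathbf E_+=(2\pi)^{n/2}\sigma^{1-n/2}U\Lambda$, where $U$ is an isometry.

The function $\varphi(y)=\sqrt y\,I_\nu(y)$ satisfies $\varphi(0)=0$ and $\varphi''\ge\varphi$, so $e^{-y}\varphi(y)$ is increasing. Comparing the integrals over $[0,L]$ and $[L+1,L+2]$, we get $\|\mathbf 1_{|x|<L}U\|\le C_Le^{-\sigma}$ for every $L$. Together with (5), (6) and the assumption on $V$, this gives
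$$S=S_0+\Lambda X\Lambda,\qquad\|X\|\to0\ \text{ as }r\to\infty.$$
Here $S_0$ acts on harmonics of degree $l$ as $1+\beta_l$, where $\beta_l$ is the Born term of $\gamma e^{-|x|^p}$. Since $J_\nu(i\sigma t)^2$ has constant argument, $|\beta_l|=\pi|\gamma|\mu_l$.

Next we choose $\sigma$. Fix $\eta_0>0$ with $H_1(\eta_0,i)>0$. Recall that $I_\nu(y)$ decreases in $\nu$ and that $y^{-\nu}I_\nu(y)$ increases in $y$. By Lemma 2,
$$\mu_l\ge e^{T/C}\ \text{ for }\nu\le\eta_0T,\qquad\mu_l\le e^{-\nu/2}\ \text{ for }\nu\ge CT.\tag{21}$$
For each of the $O(T)$ remaining values of $l$, we have $\sigma\partial_\sigma\log\mu_l\ge2\eta_0T$. So $\big|\log|\beta_l|\big|<\epsilon$ only for $\log\sigma$ in an interval of length at most $\epsilon/(\eta_0T)$. If $\epsilon$ is small and fixed, some $\sigma\in[r,2r]$ avoids all these intervals.

For that $\sigma$, $|1+\beta_l|\ge\max(1,\mu_l)/C$ for all $l$. Also, $\sum d_l\min(1,\mu_l)=O(T^{n-1})$ by (21). Consequently, $X\Lambda S_0^{-1}\Lambda$ has norm $o(1)$ and trace norm $O(T^{n-1})$, and
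$$\begin{aligned}\log|s(i\sigma)|&=\log|\det S_0|+\log|\det(I+X\Lambda S_0^{-1}\Lambda)|\\&\ge\sum_ld_l\log_+\mu_l-CT^{n-1}\ge T^n/C.\qquad\square\end{aligned}$$

## 9 Failure of Froese's conjecture, proof of Theorem 4

Put $m'=m/(m-1)<2$. Note that $V$ is even and that $|V(x)|\le Ce^{-3x^2/4}$.

*The Fourier transform.* The potential is a finite sum of polynomials times exponentials of polynomials. It therefore solves a nontrivial linear differential equation with polynomial coefficients, and so does $\hat V$. Every transcendental entire solution of such an equation has finite positive order and completely regular growth; see [P] and the discussion in [Be]. This proves the first assertion.

The functions $w$ and $w^2-\frac12e^{-2x^2}$ are linear combinations of $e^{-cx^2\pm icx^m}$, $c=1,2$. In the Fourier integral of such a term, rotate each half-line by $\pi/2m$, in the direction in which $e^{\pm icx^m}$ decays. The integral is then bounded by $2\int_0^\infty e^{|\xi|t-t^m}dt$. Hence, for $\xi\in\mathbf C$,
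$$\widehat{w'}(\xi)=O\big(e^{C|\xi|^{m'}}\big),\qquad\widehat{w^2}(\xi)=\sqrt{\pi/8}\,e^{-\xi^2/8}+O\big(e^{C|\xi|^{m'}}\big).\tag{22}$$

*Proof of (a).* For $\kappa=0$, apply (22) and Jensen's formula.

Let $\kappa\ne0$. On the real axis, $F=1+|\hat V(2\lambda)|^2\ge1$. So the subharmonic functions $r^{-2}\log|F(rz)|$ form a relatively compact family in $L^1_{\rm loc}$, and any limit $u$ as $r\to\infty$ is nonnegative on $\mathbf R$. By (22), $u=-\Re z^2$ where $\Re z^2<0$, and $u\le0$ where $\Re z^2>0$. The maximum principle forces $u=[-\Re z^2]_+$. The Riesz measure of this function lies on the four diagonal rays and has density $|z|/\pi$ there. Its mass in the lower unit half-disc is $1/\pi$. $\square$

*Proof of (b) for $\kappa\ne1$.* The upper bound follows from Theorem 2. For the lower bound, let $\lambda=i\sigma$ with $\sigma$ large. The kernel of $R_0$ is $e^{-\sigma|x-y|}/2\sigma$. Expanding (6) in the Born series gives, for $\omega,\omega'=\pm1$,
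$$S_{\omega\omega'}=\delta_{\omega\omega'}+\sum_{k\ge1}(-2\sigma)^{-k}\int_{\mathbf R^k}e^{\sigma(\omega x_1-\omega'x_k-\sum_{j<k}|x_j-x_{j+1}|)}\prod_{j=1}^kV(x_j)\,dx.$$
If $\omega=\omega'$, the exponential is at most 1. So the diagonal entries are $1+O(1/\sigma)$.

The off-diagonal entries are equal because $V$ is even. Denote by $Q_k$ the $k$-th integral for $\omega=1$, $\omega'=-1$. Its exponential factor is at most $e^{2\sigma\min x_j}$, with equality when $k\le2$. For $k\ge3$, bound the minimum by $(x_1+x_2+x_3)/3$ to get
$$|Q_k|\le\|V\|_{L^1}^{k-3}\Big(\int e^{2\sigma x/3}|V|\,dx\Big)^3\le C\|V\|_{L^1}^{k-3}e^{4\sigma^2/9}.$$
The terms of $Q_2$ containing a factor $w^2$ are also $O(e^{4\sigma^2/9})$. Indeed, they are bounded by a constant times
$$\int e^{2\sigma x/3-3x^2/4}dx\int e^{4\sigma y/3-2y^2}dy=Ce^{10\sigma^2/27}.$$
The remaining term of $Q_2$ can be computed exactly:
$$\iint e^{2\sigma\min(x,y)}w'(x)w'(y)\,dx\,dy=-2\int e^{2\sigma x}w'w\,dx=2\sigma\int e^{2\sigma x}w^2\,dx.$$
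Since $Q_1=\hat V(2i\sigma)$, we conclude from (22) that
$$\begin{aligned}-2\sigma S_{1,-1}&=\widehat{w'}(2i\sigma)+(\kappa-1)\widehat{w^2}(2i\sigma)+O(e^{4\sigma^2/9})\\&=(\kappa-1)\sqrt{\pi/8}\,e^{\sigma^2/2}+O(e^{4\sigma^2/9}).\end{aligned}$$
Hence $\log|s(i\sigma)|=\sigma^2+O(\log\sigma)$, and Lemma 3 gives $N(r)\ge r^2/C$. $\square$

*Proof of (b) for $\kappa=1$.* Let $f(x,\lambda)$ be the Jost solution of $Pf=\lambda^2f$. It is entire in $\lambda$, and for $\Im\lambda>0$ it is characterized by $e^{-i\lambda x}f\to1$ as $x\to+\infty$. The resonances are zeros, with multiplicities, of the Wronskian of $f(x,\lambda)$ and $f(-x,\lambda)$, that is, of $f(0,\lambda)f'(0,\lambda)$. By Jensen's formula, it is enough to prove that
$$|f(0,\lambda)|+|f'(0,\lambda)|\le e^{C|\lambda|^{m'}}\quad\text{for large }|\lambda|,\ \lambda\in\mathbf C.\tag{23}$$

Since $V=w'+w^2$, a direct computation shows that $f_++f_-$ solves $Pf=\lambda^2f$ whenever
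$$f_+'=i\lambda f_++wf_-,\qquad f_-'=-i\lambda f_-+wf_+.\tag{24}$$
Put $\epsilon_k=1$ for odd $k$ and $\epsilon_k=0$ for even $k$. For $x\ge0$, define
$$v_0=1,\qquad v_k(x)=-\int_x^\infty e^{2i\lambda\epsilon_k(y-x)}w(y)v_{k-1}(y)\,dy.$$
Then $|v_k(x)|\le\big(\int_x^\infty e^{2|\lambda|y}|w|\,dy\big)^k/k!$. Therefore
$$f_+=e^{i\lambda x}\sum_{k\text{ even}}v_k,\qquad f_-=e^{i\lambda x}\sum_{k\text{ odd}}v_k$$
are entire in $\lambda$ and solve (24), and $f_++f_-$ is the Jost solution.

Expand each factor $\sin(y^m)$ into exponentials. This writes $v_k$ as a sum of $2^k$ terms of the form $\pm(2i)^{-k}e^{ijx^m}h(x)$, with $j\equiv k\pmod2$. Each amplitude $h$ arises from an amplitude $\tilde h$ of the previous step by
$$h(x)=\int_x^\infty e^{ij(y^m-x^m)+2i\lambda\epsilon_k(y-x)}\,e^{-y^2}\tilde h(y)\,dy.\tag{25}$$
The crucial point is that $j\ne0$ whenever $\epsilon_k=1$.

Set $x_0=|\lambda|^{1/(m-1)}$ and, using the principal root,
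$$\Omega=\{(x_0^m+\xi)^{1/m}:\ |\Im\xi|\le\Re\xi\}.$$
We claim that for large $|\lambda|$, every amplitude of step $k$ extends from $[x_0,\infty)$ to a function continuous on $\Omega$, holomorphic in its interior, and bounded by $2^{-k}$. This is clear for $k=0$.

Assume the claim for $\tilde h$. For $x\in\Omega$, integrate in (25) along the path
$$y^m=x^m+te^{i\pi\operatorname{sgn}(j)/4},\qquad t\ge0,$$
where $\operatorname{sgn}0=0$. This path stays in $\Omega$. For real $x$ it gives the same value as before, by Cauchy's theorem, since $\Re y^2\ge|y|^2/2$ in $\Omega$ and $|e^{ijy^m}|\le1$ between the two paths.

Along the path, $|y|^m\ge x_0^m+t/\sqrt2$. In particular $|dy/dt|\le1/(m|\lambda|)$, and so $2|\lambda||y-x|\le2t/m$. The first exponential in (25) thus has modulus at most
$$\exp\Big(-\frac{|j|t}{\sqrt2}+\frac{2\epsilon_kt}m\Big)\le1,$$
because $|j|\ge\epsilon_k$ and $2/m<1/\sqrt2$. Hence the integral converges uniformly on $\Omega$, and
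$$|h(x)|\le\frac{\sup_\Omega|\tilde h|}{m|\lambda|}\int_0^\infty\exp\Big(-\tfrac12(t/\sqrt2)^{2/m}\Big)dt\le\tfrac12\sup_\Omega|\tilde h|$$
once $|\lambda|$ exceeds a constant depending only on $m$. This proves the claim.

It follows that $|v_k(x_0)|\le2^{-k}$, and so $|f_+(x_0)|+|f_-(x_0)|\le2e^{|\lambda|x_0}$. Gronwall's inequality for (24) on $[0,x_0]$ gives
$$|f_+(0)|+|f_-(0)|\le Ce^{2|\lambda|x_0}=Ce^{2|\lambda|^{m'}}.$$
Together with (24), this proves (23) and completes the proof of Theorem 4. $\square$
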